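\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\bm A}
\newcommand{\bB}{\bm B}
\newcommand{\bD}{\bm D}
\newcommand{\bE}{\bm E}
\newcommand{\bI}{\bm I}
\newcommand{\bM}{\bm M}
\newcommand{\bR}{\bm R}
\newcommand{\bS}{\bm S}
\newcommand{\one}{\bm 1}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\KM}{\mathsf{KM}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title{A determinant identity and a zero--one law for the spectra of Paley graph localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

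\begin{document}
\maketitle

\begin{abstract}
Kunisky (2023) showed that cancellation in certain ``necklace'' character sums forces the spectra of localizations of Paley graphs to follow a Kesten--McKay law, and he established this cancellation for localizations at one vertex. We give simpler proofs of both theorems. The first follows from one determinant identity, with no free probability and no appeal to Weil's bound. For the second, we replace Katz's equidistribution theorem by a short positivity argument on point counts: a necklace sum either exhibits cancellation or is almost as large as possible, and the Hasse--Davenport relation rules out the latter. Algebraic geometry enters only through the general form of the zeta function of a hypersurface.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime congruent to $1$ modulo $4$ and $\chi$ is the Legendre symbol on $\FF_p$. The \emph{Paley graph} $G_p$ joins $x,y\in\FF_p$ when $\chi(x-y)=1$. It is self-complementary, so its clique number $\omega(G_p)$ equals its independence number $\alpha(G_p)$. This number is expected to be polylogarithmic in $p$, far below the upper bound $(1/\sqrt2+o(1))\sqrt p$ of Hanson and Petridis \cite{HP}.

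Kunisky \cite{Kun} proposed to improve that bound by fixing a few vertices of an independent set and studying the eigenvalues of the graph that remains. He formulated three conjectures and proved three theorems about them. We recall the conjectures and then reprove the theorems.

\subsection{Spectral pseudorandomness conjectures}

For $X\subseteq\FF_p$, the \emph{localization} $G_{p,X}$ is the subgraph of $G_p$ induced on
\[
\{x\in\FF_p:\chi(x-z)=-1\text{ for all }z\in X\}.
\]
Let $\sI_a(G_p)$ be the family of independent sets of size $a\ge1$, and let $\bA_G$ be the adjacency matrix of a graph $G$. The \emph{empirical spectral distribution} (e.s.d.) of a symmetric matrix is the uniform measure on its eigenvalues, counted with multiplicity. For $v\ge2$, the \emph{Kesten--McKay measure} $\KM(v)$ has density
\[
\frac{v\sqrt{4(v-1)-x^2}}{2\pi(v^2-x^2)}\qquad\text{on }|x|<2\sqrt{v-1}.
\]

\begin{conjecture}[Weak convergence, degree $a$ \cite{Kun}]\label{conj:weak}
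For any choice of sets $I=I(p)\in\sI_a(G_p)$, the e.s.d.\ of $\frac{2^{a+1}}{\sqrt p}\bA_{G_{p,I}}$ tends weakly to $\KM(2^a)$ as $p\to\infty$.
\end{conjecture}

\begin{conjecture}[Minimum eigenvalue, degree $a$ \cite{Kun}]\label{conj:edge}
As $p\to\infty$, the quantity $\frac{2^{a+1}}{\sqrt p}\lambda_{\min}(\bA_{G_{p,I}})$ tends to $-2\sqrt{2^a-1}$, uniformly over $I\in\sI_a(G_p)$.
\end{conjecture}

\subsection{Necklace character sum conjectures}

The \emph{necklace character sum} of $Z_1,\dots,Z_k\subseteq\FF_p$ is
\[
\Sigma(Z_1,\dots,Z_k)=\sum_{x_1,\dots,x_k\in\FF_p}\ \prod_{i=1}^k\Big(\chi(x_i-x_{i+1})\prod_{z\in Z_i}\chi(x_i-z)\Big),\qquad x_{k+1}=x_1.
\]
An operator norm estimate bounds it by $p^{k/2+1}$ (see Section~\ref{sec:paley}). The third conjecture asks to beat this bound.

\begin{conjecture}[Necklace estimates, degree $a$ \cite{Kun}]\label{conj:sum}
For each $k\ge1$, we have $\Sigma(Z_1,\dots,Z_k)=o(p^{k/2+1})$, uniformly over non-empty sets $Z_i$ whose union has at most $a$ elements.
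\end{conjecture}

\subsection{Main results}

The following two theorems of \cite{Kun} give the Kesten--McKay law, conditionally at every degree and unconditionally at degree $1$.

\begin{theorem}\label{thm:reduction}
For every $a\ge1$, Conjecture~\ref{conj:sum} at degree $a$ implies Conjecture~\ref{conj:weak} at degree $a$.
\end{theorem}

The original proof uses a criterion for asymptotic freeness from the companion paper \cite{KunM}, the free multiplicative convolution of two projections, a passage from MANOVA laws to Kesten--McKay laws, the Hoffman--Wielandt inequality, and Weil's bound. We use none of these. One identity (Lemma~\ref{lem:det}) converts necklace sums directly into Chebyshev moments of the spectrum.

\begin{theorem}\label{thm:one}
At degree $1$, Conjectures~\ref{conj:weak}, \ref{conj:edge}, and \ref{conj:sum} are true. Moreover, the necklace sums of length $k$ and degree $1$ are $O_k(p^{(k+1)/2})$.
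\end{theorem}

In \cite{Kun}, the cancellation is imported from Katz's theorem on Gauss sums \cite[Theorem 9.6]{Katz88} or from a bound on twisted moments of Kloosterman sums \cite[Lemma 2.1]{LZZ}. Both rest on Deligne's work together with the theory of Kloosterman sheaves. We prove the cancellation instead, and we construct no sheaf and compute no monodromy or cohomology group.

Our proof is not elementary, because it still uses Deligne's theorem. It does so only through Theorem~\ref{thm:count}, a statement about point counts that holds for every polynomial and asserts no cancellation in any particular sum. The price is a worse implied constant than the value $k$ obtained in \cite{Kun}.

For completeness we also include the application to cliques. Its proof is the usual ratio bound argument \cite{Hae}, as in \cite{Kun}, and we claim no novelty for it.

\begin{theorem}\label{thm:clique}
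Conjecture~\ref{conj:edge} at degree $a$ implies
$\omega(G_p)\le\big(2^{1-a}\sqrt{2^a-1}+o(1)\big)\sqrt p$.
\end{theorem}

\subsection{Related work}

\paragraph{Kesten--McKay laws}
Magsino, Mixon, and Parshall \cite{MMP} proved the analogue of Conjecture~\ref{conj:weak} for random vertex sets. The paper \cite{KunM} generalizes their result, and it also develops moment recursions and generating functions as an alternative to free probability. Our Lemma~\ref{lem:det} is the Ihara--Bass formula \cite{Bass}, with edge reversal replaced by an arbitrary involution. Deriving the Kesten--McKay law from Chebyshev polynomials and non-backtracking walks is standard for regular graphs \cite{Sodin,GLL}. Our observation is that necklace sums play the part of the closed non-backtracking walks.

\paragraph{Equidistribution of Jacobi sums}
The degree $1$ necklace sums are power sums of Jacobi sums. This identity, which we rederive in \eqref{eq:jacobi}, is from \cite{Kun}. Xi \cite{Xi} estimates the same power sums using Katz's hypergeometric sheaves. Rojas-Le\'on \cite{RL} proves far more general equidistribution results using hypergeometric perverse sheaves.

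\paragraph{Averaging over extension fields}
Mean square averaging over the degree of the extension underlies the Diophantine criterion for irreducibility \cite[Chapter 7]{Katz96}. Dichotomies drawn from point counts appear in Tao's algebraic regularity lemma \cite{Tao}. The Hasse--Davenport relation is used to isolate individual Gauss sums in \cite{RLfin}. We are not aware of an earlier proof of equidistribution that proceeds as in Section~\ref{sec:one}.

\section{Notation}

We write $\bI$ for an identity matrix, $\one$ for an all-ones vector, and $\|\cdot\|$ for the operator or Euclidean norm. For a set of indices $V$, we write $\bR_V$ for the principal submatrix of $\bR$ on $V$, and $\bE_V$ for the diagonal projection onto those coordinates. Powers are taken before traces. Asymptotic notation refers to $p\to\infty$ with $a$ and $k$ fixed.

The mean of a sequence $g$ over the \emph{odd} positive integers is
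\[
\langle g\rangle=\lim_{N\to\infty}\frac1N\sum_{j=1}^N g(2j-1).
\]
Summing a geometric series shows that, for $|\zeta|\le1$,
\begin{equation}\label{eq:mean}
\langle\zeta^n\rangle=\zeta\ \text{ if }\zeta=\pm1,\qquad \langle\zeta^n\rangle=0\ \text{ otherwise}.
\end{equation}

\section{Preliminaries}

\subsection{Paley graphs}\label{sec:paley}

Let $\bS$ be the symmetric matrix with entries $\chi(x-y)$. Then
\begin{equation}\label{eq:S}
2\bA_{G_p}=\bS+\one\one^\top-\bI,\qquad \bS\one=\bm0,\qquad \bS^2=p\bI-\one\one^\top.
\end{equation}
For the last identity, note that if $x\ne y$ then $(x-t)/(y-t)$ takes each value other than $1$ exactly once as $t$ ranges over $\FF_p\setminus\{y\}$. In particular $\|\bS\|=\sqrt p$.

Let $\bD_Z$ be the diagonal matrix with entries $\prod_{z\in Z}\chi(x-z)$. Then
\begin{equation}\label{eq:trace}
\Sigma(Z_1,\dots,Z_k)=\Tr(\bD_{Z_1}\bS\cdots\bD_{Z_k}\bS),
\end{equation}
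which gives the trivial bound $|\Sigma(Z_1,\dots,Z_k)|\le p^{k/2+1}$.

\subsection{Number theory}

This subsection is not needed for Theorem~\ref{thm:reduction}.

\begin{definition}[Weil sequence]
A sequence of rational numbers $u(1),u(2),\dots$ is a \emph{Weil sequence of size at most $C$} (for the prime $p$) if
\[
u(n)=\sum_\gamma c_\gamma\gamma^n\qquad\text{for all }n\ge1,
\]
where the $\gamma$ are distinct algebraic numbers, each $|\gamma|$ is an integer power of $\sqrt p$, and the $c_\gamma$ are integers with $\sum_\gamma|c_\gamma|\le C$.
\end{definition}

Sums, differences, and products of Weil sequences are Weil sequences, with sizes bounded by the sum or product of the sizes. Multiplying by $p^{jn}$ with $j\in\ZZ$ preserves the size.

\begin{theorem}[Point counts]\label{thm:count}
Let $F\in\FF_p[x_1,\dots,x_r]$ have degree at most $d$. The number of zeros of $F$ in $\FF_{p^n}^r$, as a function of $n$, is a Weil sequence whose size is bounded in terms of $r$ and $d$ only.
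\end{theorem}

The exponential form is the rationality of the zeta function \cite{Dwork}, the absolute values are given by \cite[Corollaire 3.3.4]{Deligne}, and the bound on the size is due to Bombieri \cite{Bombieri}.

Let $q=p^n$, and let $N:\FF_q\to\FF_p$ be the norm. The quadratic character of $\FF_q$ is $\chi_n=\chi\circ N$. For a character $\psi$ of $\FF_q^\times$, define the Jacobi sum
\[
J_n(\psi)=\sum_{x\in\FF_q^\times}\psi(x)\chi_n(1-x).
\]

\begin{proposition}[Jacobi sums]\label{prop:jacobi}
We always have $|J_n(\psi)|\le\sqrt q$. If $\psi$ is one of the $p-3$ characters of $\FF_p^\times$ with $\psi^2\ne1$, then:
\begin{enumerate}
\item $J_1(\psi)=\sqrt p\,e^{i\theta_\psi}$ for some real $\theta_\psi$;
\item $J_n(\psi\circ N)=J_1(\psi)^n$ for all odd $n$;
\item $e^{i\theta_\psi}$ is not a root of unity.
\end{enumerate}
\end{proposition}

\begin{proof}
The sum $J_n(\psi)$ equals $-1$ if $\psi^2=1$ and has modulus $\sqrt q$ otherwise \cite[Section 2.1]{BEW}. Part 2 is the Hasse--Davenport relation $-J_n(\psi\circ N)=(-J_1(\psi))^n$ \cite[Section 11.5]{BEW}. For part 3, note that $J_1(\psi)$ lies in the field of $(p-1)$th roots of unity, in which $p$ is unramified. If $J_1(\psi)^{2r}=p^r$ with $r\ge1$, then $\ord_{\mathfrak p}J_1(\psi)=\frac12$ at any prime $\mathfrak p$ above $p$. This is impossible.
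\end{proof}

\subsection{Chebyshev moments}

Fix $v\ge2$. Define monic polynomials $Q_k$ of degree $k\ge1$ by
\begin{equation}\label{eq:Q}
-\log\big(1-tx+(v-1)t^2\big)=\sum_{k\ge1}Q_k(x)\frac{t^k}{k}.
\end{equation}
Factoring the quadratic gives $Q_k(2\sqrt{v-1}\cos\theta)=2(v-1)^{k/2}\cos k\theta$.

\begin{proposition}\label{prop:KM}
The integral of $Q_k$ against $\KM(v)$ is $0$ for odd $k$ and $2-v$ for even $k$.
\end{proposition}

\begin{proof}
Put $b=v-1$ and $x=2\sqrt b\cos\theta$ with $0<\theta<\pi$. Then
\[
v^2-x^2=|b-e^{2i\theta}|^2=(b-1)^2+4b\sin^2\theta,
\]
so the density of $\theta$ is
\[
\frac{v}{2\pi}\Big(1-\frac{(b-1)^2}{|b-e^{2i\theta}|^2}\Big)=\frac1\pi\Big(1-(v-2)\sum_{j\ge1}b^{-j}\cos2j\theta\Big).
\]
For $v>2$ this is the Fourier series of the Poisson kernel, and for $v=2$ the series is omitted. Now integrate against $2b^{k/2}\cos k\theta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:reduction}}

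\begin{lemma}[Determinant identity]\label{lem:det}
Let $\bR$ be a square matrix with $\bR^2=\bI$, and let $V$ be a set of $m$ indices. Put $\bB=v\bE_V-\bI$ and $\bM=v\bR_V$. Then, for all $k\ge1$,
\[
\Tr Q_k(\bM)=\Tr(\bB\bR)^k-\Tr(-\bR)^k+\big(1+(-1)^k\big)m.
\]
\end{lemma}

\begin{proof}
For small $t$ we have $\bI-t\bB\bR=(\bI+t\bR)-tv\bE_V\bR$ and $\bR(\bI+t\bR)^{-1}=(\bR-t\bI)/(1-t^2)$. Hence
\[
\frac{\det(\bI-t\bB\bR)}{\det(\bI+t\bR)}
=\det\Big(\bI-\frac{tv}{1-t^2}\bE_V(\bR-t\bI)\Big)
=\frac{\det\big(\bI-t\bM+(v-1)t^2\bI\big)}{(1-t^2)^m}.
\]
The second step holds because the rows of the middle matrix outside $V$ are rows of the identity. Apply $-\log$ and compare coefficients of $t^k/k$, using \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $v=2^a$, let $V$ be the vertex set of $G_{p,I}$, and put
\[
\bR=\frac1{\sqrt p}\bS+\frac1p\one\one^\top.
\]
By \eqref{eq:S}, $\bR$ is symmetric with $\bR^2=\bI$ and $\Tr\bR=1$. Define $m$, $\bB$, and $\bM$ as in Lemma~\ref{lem:det}.

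The diagonal matrix
\[
\bB_0=\prod_{z\in I}(\bI-\bD_{\{z\}})-\bI=\sum_{\varnothing\ne Z\subseteq I}(-1)^{|Z|}\bD_Z
\]
has norm at most $v$ and agrees with $\bB$ outside the $a$ entries indexed by $I$. By \eqref{eq:trace}, $\Tr(\bB_0\bS)^k$ is a signed sum of $(v-1)^k$ necklace sums of degree $a$. Conjecture~\ref{conj:sum} therefore gives
\begin{equation}\label{eq:hyp}
\Tr(\bB_0\bS)^k=o(p^{k/2+1}).
\end{equation}
The matrix $(\bB\bR)^k-(\bB_0\bS/\sqrt p)^k$ has rank at most $k(a+1)$ and norm at most $2v^k$, so its trace is $O(1)$. Thus $\Tr(\bB\bR)^k=o(p)$.

The case $k=2$ of \eqref{eq:hyp} also determines $m$. Indeed, $\Tr(\bB_0\bS)^2=(\Tr\bB_0)^2-\Tr\bB_0^2$ and $\Tr\bB_0^2=O(p)$, so $\Tr\bB_0=o(p)$. It follows that $vm-p=\Tr\bB=o(p)$.

Since $\Tr(-\bR)^k$ is $-1$ for odd $k$ and $p$ for even $k$, Lemma~\ref{lem:det} now gives
\[
\frac1m\Tr Q_k(\bM)\longrightarrow
\begin{cases}0&\text{if $k$ is odd},\\ 2-v&\text{if $k$ is even}.\end{cases}
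\]
These are the values in Proposition~\ref{prop:KM}. The $Q_k$ and the constants span all polynomials, and $\|\bM\|\le v$, so the e.s.d.\ of $\bM$ tends weakly to $\KM(v)$.

Finally, by \eqref{eq:S}, the matrix $\frac{2v}{\sqrt p}\bA_{G_{p,I}}$ differs from $\bM-\frac v{\sqrt p}\bI$ by a multiple of $\one\one^\top$. By interlacing, this changes the distribution function of the e.s.d.\ by at most $1/m$, so the weak limit is the same.
\end{proof}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

The main tool is a gap principle. Restricting to odd $n$ is what improves the error term from $p^{-n/2}$ to $p^{-n}$, and we will need this improvement.

\begin{lemma}[Zero--one law]\label{lem:zero-one}
Let $u$ be a Weil sequence of size at most $C$ with values in $[0,1]$. Then either $u(n)\le(C+1)p^{-n}$ for all odd $n$, or $1-u(n)\le(C+1)p^{-n}$ for all odd $n$.
\end{lemma}

\begin{proof}
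We show that either $u(n)\le Cp^{-n}$ for all odd $n$, or $\langle u\rangle\ge1$. This suffices, because the same statement applies to $1-u$ with $C+1$ in place of $C$, and $\langle u\rangle+\langle1-u\rangle=1$.

Set $c_\gamma=0$ for those $\gamma$ that do not occur in $u$, and put $d_\gamma=c_\gamma-c_{-\gamma}$. For odd $n$ we have $u(n)=\frac12\sum_\gamma d_\gamma\gamma^n$. If $d_\gamma=0$ whenever $|\gamma|>1/p$, then $u(n)\le Cp^{-n}$ and we are done.

Otherwise, let $\rho\ge p^{-1/2}$ be the largest $|\gamma|$ with $d_\gamma\ne0$. On odd $n$, the sequence $g(n)=u(n)/\rho^n$ is bounded and non-negative. By \eqref{eq:mean},
\[
\langle g\rangle=d_\rho,\qquad \langle g^2\rangle=\frac12\sum_{|\gamma|=\rho}d_\gamma^2>0.
\]
Since $g^2\le(\sup g)\,g$, the integer $d_\rho$ is positive.

We cannot have $\rho>1$, since then $g(n)\to0$. Nor can we have $\rho=p^{-1/2}$. To see this, choose an automorphism $\sigma$ of $\overline{\QQ}$ with $\sigma(\sqrt p)=-\sqrt p$. The values $u(n)$ are rational and the sequences $(\gamma^n)_{n\ge1}$ are linearly independent, so $c_{\sigma(\gamma)}=c_\gamma$ for all $\gamma$. In particular $d_{p^{-1/2}}=0$. As $\rho$ is an integer power of $\sqrt p$, we conclude that $\rho=1$ and $\langle u\rangle=d_1\ge1$.
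\end{proof}

\paragraph{The necklace estimate}
At degree $1$, all the sets $Z_i$ equal a single set $\{z\}$, and by translation we may take $z=0$. We consider the same sum over every extension field. For $q=p^n$, put
\[
\Sigma_n=\sum_{x_1,\dots,x_k\in\FF_q}\ \prod_{i=1}^k\chi_n\big(x_i(x_i-x_{i+1})\big),
\]
so that $\Sigma_1$ is the sum to be estimated.

Only non-zero $x_i$ contribute, and then the $i$th factor is $\chi_n(1-y_i)$ with $y_i=x_{i+1}/x_i$. Each tuple $(y_i)$ with product $1$ arises $q-1$ times. Orthogonality of the characters $\psi$ of $\FF_q^\times$ gives
\begin{equation}\label{eq:jacobi}
\Sigma_n=(q-1)\sum_{y_1\cdots y_k=1}\ \prod_{i=1}^k\chi_n(1-y_i)=\sum_\psi J_n(\psi)^k.
\end{equation}
In particular $|\Sigma_n|\le q^{k/2+1}$. Also, $q^k+\Sigma_n$ counts the solutions over $\FF_q$ of the equation $w^2=\prod_i x_i(x_i-x_{i+1})$. By Theorem~\ref{thm:count},
\[
u(n)=\Sigma_n^2/q^{k+2}\in[0,1]
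\]
is a Weil sequence of size at most some $C$ depending only on $k$.

Suppose that the second alternative of Lemma~\ref{lem:zero-one} holds. Write $J_n(\psi)^k/q^{k/2}=\xi_\psi+i\eta_\psi$ with $\xi_\psi,\eta_\psi$ real, so that $\xi_\psi^2+\eta_\psi^2\le1$. Since $\Sigma_n$ is real, \eqref{eq:jacobi} gives $(\sum_\psi\xi_\psi)^2=q^2u(n)$. There are fewer than $q$ characters, so Cauchy--Schwarz gives $\sum_\psi\xi_\psi^2\ge q\,u(n)$. Therefore
\[
\sum_\psi\eta_\psi^2\le q\big(1-u(n)\big)\le C+1\qquad\text{for all odd }n.
\]

Now keep only the characters $\psi\circ N$, where $\psi$ is a character of $\FF_p^\times$ with $\psi^2\ne1$. They are distinct because the norm is surjective. By parts 1 and 2 of Proposition~\ref{prop:jacobi},
\[
\sum_{\psi^2\ne1}\sin^2(kn\theta_\psi)\le C+1\qquad\text{for all odd }n.
\]
By part 3 and \eqref{eq:mean}, each of these $p-3$ terms has mean $\frac12$ over odd $n$. Hence $p\le2C+5$.

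For all larger $p$, the first alternative of Lemma~\ref{lem:zero-one} must hold. Taking $n=1$ gives
\[
|\Sigma_1|\le\sqrt{C+1}\;p^{(k+1)/2}.
\]
This proves Conjecture~\ref{conj:sum} at degree $1$, and Conjecture~\ref{conj:weak} at degree $1$ follows by Theorem~\ref{thm:reduction}.

\paragraph{The minimum eigenvalue}
The graphs $G_{p,\{z\}}$ are translates of one another, so it is enough to treat $z=0$. By \eqref{eq:S} we have $2\bA_{G_p}\succeq-(\sqrt p+1)\bI$, and principal submatrices inherit this bound. Thus
\[
\frac4{\sqrt p}\lambda_{\min}(\bA_{G_{p,\{0\}}})\ge-2-\frac2{\sqrt p}.
\]
On the other hand, $\KM(2)$ gives positive mass to $(-2,-2+\delta)$ for every $\delta>0$. By weak convergence, the left-hand side is below $-2+\delta$ for all large $p$. It therefore tends to $-2$, which is Conjecture~\ref{conj:edge} at degree $1$. \qed

\section{Proof of Theorem~\ref{thm:clique}}

Take a maximum independent set, which we may assume has more than $a$ elements. Split it as $I\sqcup L$ with $|I|=a$ and $|L|=s$. Let $H=G_{p,I}$ have $m$ vertices, and note that $L$ is an independent set of $H$.

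Weil's bound \cite[Chapter 11]{IK} states that $|\Tr\bD_Z|\le(|Z|-1)\sqrt p$ for non-empty $Z$. Expanding $\prod_{z\in X}(\bI-\bD_{\{z\}})$ then shows that $G_{p,X}$ has $2^{-|X|}p+O_{|X|}(\sqrt p)$ vertices. The non-neighbors in $H$ of a vertex $x$ are the vertices of $G_{p,I\cup\{x\}}$. Hence all degrees in $H$ are $(\frac12+o(1))m$, uniformly.

Let $\bm y=\one_L-\frac sm\one$, where $\one_L$ is the indicator vector of $L$ among the vertices of $H$. Then $\|\bm y\|^2\le s$, and since $\lambda_{\min}(\bA_H)\le0$,
\[
s\,\lambda_{\min}(\bA_H)\le\bm y^\top\bA_H\bm y
=-\frac{2s}m\sum_{x\in L}\deg_H(x)+\frac{s^2}{m^2}\sum_x\deg_H(x)
=-\Big(\frac12+o(1)\Big)s^2.
\]
So $s\le(2+o(1))|\lambda_{\min}(\bA_H)|$. By Conjecture~\ref{conj:edge}, $|\lambda_{\min}(\bA_H)|=(2^{-a}\sqrt{2^a-1}+o(1))\sqrt p$. The theorem follows because $\omega(G_p)=\alpha(G_p)=a+s$. \qed

\section{Challenges at higher degree}

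As in \cite{Kun}, the conjectures are proved here only at degree $1$. Half of our argument, however, works at every degree. The identities \eqref{eq:S} and \eqref{eq:trace} hold over each $\FF_{p^n}$, so Theorem~\ref{thm:count} and Lemma~\ref{lem:zero-one} apply to the normalized square of any necklace sum. Thus every necklace sum $\Sigma$ of length $k$ and degree $a$ satisfies
\[
|\Sigma|=O_{a,k}(p^{(k+1)/2})\qquad\text{or}\qquad|\Sigma|=\big(1-O_{a,k}(1/p)\big)p^{k/2+1}.
\]
To prove Conjecture~\ref{conj:sum}, it would therefore suffice to improve the trivial bound by any factor less than $1$ depending only on $a$ and $k$. Our exclusion of the second case relies on \eqref{eq:jacobi}, and we have no substitute for that identity in general.

\begin{thebibliography}{99}

\bibitem{Bass} H.~Bass. The Ihara--Selberg zeta function of a tree lattice. \emph{Internat. J. Math.} 3 (1992), 717--797.

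\bibitem{BEW} B.~C. Berndt, R.~J. Evans, and K.~S. Williams. \emph{Gauss and Jacobi Sums}. Wiley, 1998.

\bibitem{Bombieri} E.~Bombieri. On exponential sums in finite fields, II. \emph{Invent. Math.} 47 (1978), 29--39.

\bibitem{Deligne} P.~Deligne. La conjecture de Weil, II. \emph{Publ. Math. IH\'ES} 52 (1980), 137--252.

\bibitem{Dwork} B.~Dwork. On the rationality of the zeta function of an algebraic variety. \emph{Amer. J. Math.} 82 (1960), 631--648.

\bibitem{GLL} Y.~Gong, W.~Li, and S.~Liu. Spectral convergence of random regular graphs: Chebyshev polynomials, non-backtracking walks, and unitary-color extensions. arXiv:2406.05759.

\bibitem{Hae} W.~H. Haemers. Interlacing eigenvalues and graphs. \emph{Linear Algebra Appl.} 226--228 (1995), 593--616.

\bibitem{HP} B.~Hanson and G.~Petridis. Refined estimates concerning sumsets contained in the roots of unity. \emph{Proc. London Math. Soc.} 122 (2021), 353--358.

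\bibitem{IK} H.~Iwaniec and E.~Kowalski. \emph{Analytic Number Theory}. American Mathematical Society, 2004.

\bibitem{Katz88} N.~M. Katz. \emph{Gauss Sums, Kloosterman Sums, and Monodromy Groups}. Princeton University Press, 1988.

\bibitem{Katz96} N.~M. Katz. \emph{Rigid Local Systems}. Princeton University Press, 1996.

\bibitem{KunM} D.~Kunisky. Generic MANOVA limit theorems for products of projections. arXiv:2301.09543.

\bibitem{Kun} D.~Kunisky. Spectral pseudorandomness and the road to improved clique number bounds for Paley graphs. arXiv:2303.16475.

\bibitem{LZZ} Q.~Lu, W.~Zheng, and Z.~Zheng. On the distribution of Jacobi sums. \emph{J. Reine Angew. Math.} 741 (2018), 67--86.

\bibitem{MMP} M.~Magsino, D.~G. Mixon, and H.~Parshall. Kesten--McKay law for random subensembles of Paley equiangular tight frames. arXiv:1905.04360.

\bibitem{RLfin} A.~Rojas-Le\'on. Finite monodromy of some families of exponential sums. arXiv:1711.01584.

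\bibitem{RL} A.~Rojas-Le\'on. Equidistribution and independence of Gauss sums. arXiv:2207.12439.

\bibitem{Sodin} S.~Sodin. Random matrices, non-backtracking walks, and orthogonal polynomials. arXiv:math-ph/0703043.

\bibitem{Tao} T.~Tao. Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets. arXiv:1211.2894.

\bibitem{Xi} P.~Xi. Moments and equidistributions of multiplicative analogues of Kloosterman sums. arXiv:2105.15051.

\end{thebibliography}

\end{document}
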